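\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Price-Responsive Consideration and Consumer Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: Does demand still reveal the welfare cost of a price change
that alters what consumers consider? Bhattacharya and Martin (2026) identify
the distribution of compensating variation under stable consideration, and
bound it when consideration contracts. We point identify it when consumers
screen $G$ categories of alternatives by unobserved price caps, arbitrarily
correlated with unrestricted preferences. The formula is a signed sum of
choice probabilities, covers any simultaneous price change, and reduces to
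theirs when $G=0$. It uses one variable checkout fee per category, and we
prove that this variation is necessary as well as sufficient. With a single
cap, ordinary demand suffices if the prices of unscreened alternatives vary.
Without such variation, we derive sharp bounds for a single price increase.

\section{Introduction}

Can an economist evaluate a tax that changes which products consumers look at?
A traveller who filters out hotels above a nightly limit loses sight of a
hotel once a levy pushes it past that limit, however much she values it. Her
bookings resemble those of someone who no longer finds the hotel worth its
price, but her loss may be far larger.

Bhattacharya and Martin (2026), henceforth BM, proved that unobserved
consideration is harmless when it does not respond to prices: the distribution
of compensating variation is then given by the full-consideration formula of
Bhattacharya (2018). When consideration contracts with prices, as under a price
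filter, they show that point identification can fail. They give bounds that
use outside information on attrition, and leave their sharpness open.

Our main result replaces stability by price screening and retains point
identification. Alternatives fall into categories, and each consumer has an
unobserved cap on the posted price in each of $G$ screened categories. We
identify the entire welfare distribution for any number of alternatives and
any mixture of price rises and cuts, with unrestricted income effects and
arbitrary dependence between caps and tastes. No information on attrition is
needed, and ties are allowed. BM's theorem is the case $G=0$.

The formula uses demand under fees that are added at checkout and ignored by
the filter. We show that this requirement cannot be weakened: a closed set of
fee vectors identifies the welfare effects of all price changes if and only if
it contains the nonnegative orthant. In the leading case of a single cap,
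actual fees are unnecessary when the prices of unscreened alternatives, such as
a default plan, can vary. We also give a condition on demand alone that is
necessary and sufficient for the stable formula to remain valid.

Finally, we return to BM's data, with no fees and a zero-priced outside option.
For a single price increase and smooth demand, we obtain the sharp pointwise
bounds. The lower bound is the value of a shortest-path problem and can be
strictly above theirs. For two alternatives, this answers their sharpness
question. For several simultaneous increases without fees, we add a new lower
bound but do not prove it sharp.

Section 2 describes the model and Section 3 discusses earlier work. Section 4
derives the welfare formula. Section 5 determines the variation that
identification requires. Section 6 gives the bounds and an illustration. The
appendix constructs the populations that establish sharpness.

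\section{Setting and assumptions}

The alternatives $\mathcal J=\{0,\ldots,J-1\}$ are partitioned into known
nonempty categories $K_0,\ldots,K_G$, where $G\geq0$. Let $g(j)$ be the
category of $j$. Alternatives in $K_0$ are \emph{unscreened}, and the rest are
\emph{screened}. Alternative $j$ has posted price $p_j$. Category $g\geq1$ may
also carry a checkout fee $f_g$. We write $f=(f_1,\ldots,f_G)$ and set $f_0=0$.
A consumer with income $y$ who buys $j$ retains $y-p_j-f_{g(j)}$.

\begin{assumption}[Preferences]\label{a:pref}
For every taste vector $\eta$ and every $j$, utility $U_j(\cdot;\eta)$ is a
finite, continuous and strictly increasing function of residual income on
$\mathbb R$.
\end{assumption}

\begin{assumption}[Price screening]\label{a:screen}
Each consumer has an awareness set $A\subseteq\mathcal J$ with
$A\cap K_0\neq\varnothing$, and caps $T_1,\ldots,T_G\in(-\infty,+\infty]$. With
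$T_0=+\infty$, her consideration set is
\[
S(p)=\{j\in A:p_j\leq T_{g(j)}\}.
\]
The joint distribution of $(\eta,A,T)$ does not vary with $(p,y,f)$.
\end{assumption}

This joint distribution is otherwise unrestricted. Stable consideration is the
case $G=0$. A single price filter is the case $G=1$. Singleton categories give
a separate cap for every product. Caps apply to posted prices, while fees are
fully taken into account in choosing among the alternatives that pass.

Suppressing $\eta$, the consumer chooses
\[
d(p,y,f)\in\mathop{\rm arg\,max}_{j\in S(p)}U_j(y-p_j-f_{g(j)}),
\qquad q_j(p,y,f)=\Pr\{d(p,y,f)=j\}.
\]
Ties are broken by any measurable rule that depends on the consumer and the set
of tied alternatives. We say that there are \emph{no ties} at $(p,y,f)$ if the
maximizer is almost surely unique. This is not a maintained assumption.

A policy moves prices from $p$ to $p'$, with no fees in either regime. Put
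$\Delta_j=p'_j-p_j$ and $V(p,y)=\max_{j\in S(p)}U_j(y-p_j)$. Compensating
variation is
\[
C=\inf\{c:V(p',y+c)\geq V(p,y)\}\in[-\infty,+\infty].
\]
As in Section 6 of BM, the compensated consumer uses her final consideration
set. Let $F_C(a)=\Pr(C\leq a)$. By Assumption \ref{a:pref}, for real $a$,
\begin{equation}\label{e:event}
\{C\leq a\}=\{V(p',y+a)\geq V(p,y)\}.
\end{equation}
With $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$, define
\begin{equation}\label{e:B}
r_j(a)=\min\{p_j+a^+,\,p'_j+a^-\},\qquad
B(a)=\sum_{j:\Delta_j\leq a}q_j(r(a),y+a^+,0).
\end{equation}
Theorem 1 of BM states that $F_C=B$ under stable consideration and no ties.

\section{Relation to existing literature}

Welfare distributions were recovered from choice probabilities by Dagsvik and
Karlstr\"om (2005) for additive models, and by Bhattacharya (2015, 2018) under
unrestricted heterogeneity; see also Cap\'eau et al.\ (2023). Allen (2024)
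shows that surplus formulas in additive models survive exogenous consideration.
We borrow from Bhattacharya (2018) and BM the device of placing old and new
purchase opportunities in one budget. Under screening no single budget will do,
because the price that equates residual incomes also moves the alternative
across consumers' caps.

The closest study of price caps is Patel (2025). He identifies equivalent
variation in binary choice when thresholds are heterogeneous but all consumers
share one preference, and shows that the random utility formula understates
losses. Jagabathula and Rusmevichientong (2017) estimate a model with price
thresholds and random preferences for assortment and pricing decisions. We
allow unrestricted preferences and any number of alternatives.

Separating utility from consideration by exclusion restrictions is an
established idea. Agarwal and Somaini (2025) identify a model of latent choice
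constraints from two sets of instruments, and show that both are needed.
Chetty et al.\ (2009) contrast posted prices with taxes added at the register,
although their consumers underreact to the tax when choosing. Abaluck and
Adams-Prassl (2021) instead use asymmetries of demand under restrictions on
utility and consideration. Our fee is an exclusion restriction of the familiar
kind. The contribution is an explicit welfare formula with unrestricted income
effects, together with the exact set of fees that it takes.

\section{Welfare from structural demand}

\subsection{The welfare distribution}

Fix $p,p',y$ and a candidate transfer $a$, and put $z=y+a^+$. Give each
alternative $j$ two \emph{offers} $e$, each with a posted price $t_e$ and a
cost $x_e$:
\[
\text{old: }(t_e,x_e)=(p_j,\;p_j+a^+),\qquad
\text{new: }(t_e,x_e)=(p'_j,\;p'_j+a^-).
\]
Thus $x_e\geq t_e$. The value $U_j(z-x_e)$ is $U_j(y-p_j)$ for the old offer
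and $U_j(y+a-p'_j)$ for the new one. Let $E_g$ be the set of offers of
alternatives in $K_g$.

A set $D\subseteq E_1\cup\cdots\cup E_G$ and a fee vector $f$ define a
\emph{market}. Income is $z$. The cost $x_j(D)$ of alternative $j$ is that of
its cheapest offer in $D\cup E_0$. If it has none, its cost is $L+a^+$, where
$L$ is an integer large enough that this exceeds every $x_e$. Its posted price
is $x_j(D)-f_{g(j)}$. Let $N(D)$ contain the alternatives for which a new offer
is among the cheapest in $D\cup E_0$. Their combined demand is
\[
Q_L(D,f)=\sum_{j\in N(D)}q_j\Big(\big(x_k(D)-f_{g(k)}\big)_{k\in\mathcal J},\,z,\,f\Big).
\]

We next specify which markets to use. For a category $g\geq1$, let
$t^1<t^2<\cdots$ and $x^1<x^2<\cdots$ be the distinct posted prices and the
distinct costs in $E_g$. Put
\[
D_{ik}=\{e\in E_g:t_e\leq t^i,\ x_e\leq x^k\},\qquad D_{0k}=D_{i0}=\varnothing .
\]
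For each pair $(i,k)$ with $x^k\geq t^i$, set $f_{ik}=x^k-t^i\geq0$ and form the
block of four entries
\[
(+1,D_{ik},f_{ik}),\quad(-1,D_{i-1,k},f_{ik}),\quad
(-1,D_{i,k-1},f_{ik}),\quad(+1,D_{i-1,k-1},f_{ik}).
\]
Let $\mathcal L_g$ list all these entries, with repetitions, after deleting
those whose set is empty. The list depends only on $(p,p',a)$ and has at most
$16|K_g|^2$ entries.

In a market with fee $f$, a consumer with cap $T$ screens offers by whether
$x_e\leq T+f$. Under the policy, she screens them by whether $t_e\leq T$. The
list converts the first rule into the second, whatever her cap.

\begin{lemma}[Conversion of screens]\label{l:list}
For every $T\in(-\infty,+\infty]$ and every real function $\psi$ on subsets of
$E_g$,
\[
\sum_{(\sigma,D,f)\in\mathcal L_g}\sigma\,\psi(\{e\in D:x_e\leq T+f\})
=\psi(\{e\in E_g:t_e\leq T\}).
\]
\end{lemma}

\noindent\textbf{Proof.} First retain the entries with empty sets, and write
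\[
\delta_{ik}=\psi(D_{ik})-\psi(D_{i-1,k})-\psi(D_{i,k-1})+\psi(D_{i-1,k-1}).
\]
If $T\geq t^i$, then $T+f_{ik}\geq x^k$. No offer in block $(i,k)$ is removed,
so the block contributes $\delta_{ik}$. If $T<t^i$, then $T+f_{ik}<x^k$. The sets
$D_{hk}$ and $D_{h,k-1}$ then reduce to the same set for each $h$, so the block
contributes zero.

A pair with $x^k<t^i$ has no block, but it also has $\delta_{ik}=0$: an offer
posted at $t^i$ costs at least $t^i$, so $D_{ih}=D_{i-1,h}$ for $h\leq k$. The
total therefore telescopes to
\[
\sum_{i:t^i\leq T}\sum_k\delta_{ik}=\psi(\{e\in E_g:t_e\leq T\})-\psi(\varnothing).
\]
Taking $T=\infty$ and $\psi(D)=\mathbf 1\{D=\varnothing\}$ shows that the signs
of the empty entries sum to $-1$. Deleting these entries thus adds
$\psi(\varnothing)$. \hfill$\square$

\begin{theorem}[Distribution of compensating variation]\label{t:main}
Under Assumptions \ref{a:pref}--\ref{a:screen}, for any $p,p',y$ and all $a$
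outside a countable set,
\begin{equation}\label{e:main}
F_C(a)=\lim_{L\to\infty}\;
\sum_{\substack{(\sigma_g,D_g,f_g)\in\mathcal L_g\\ g=1,\ldots,G}}
\sigma_1\cdots\sigma_G\;Q_L\big(D_1\cup\cdots\cup D_G,\,(f_1,\ldots,f_G)\big).
\end{equation}
By right-continuity, demand therefore identifies $F_C$ everywhere. Moreover:
\begin{enumerate}
\item[(i)] Equation \eqref{e:main} holds at every $a$ for which there are no
ties in the markets used.
\item[(ii)] If the finite caps are bounded above, the sum equals $F_C(a)$ at
these values of $a$ for all sufficiently large $L$.
\item[(iii)] If every screened category is a singleton, the sum does not depend
on $L$. If $G=0$, it has the single term $B(a)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Fix a consumer. Give each screened alternative a third,
\emph{placeholder} offer with cost $L+a^+$, which we count as old. Let $P$ be the
set of placeholders, and write $g(e)$ for the category of an offer. For a set
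$Y$ of screened offers, let $\phi(Y)=1$ if a new offer attains the highest value
among the offers in $Y\cup E_0$ whose alternative lies in $A$, and let
$\phi(Y)=0$ otherwise. There is at least one such offer, because
$A\cap K_0\neq\varnothing$. By \eqref{e:event},
\begin{equation}\label{e:target}
\mathbf 1\{C\leq a\}=\phi(Y^*),\qquad
Y^*=\{e\in E_1\cup\cdots\cup E_G:t_e\leq T_{g(e)}\}.
\end{equation}

In market $(D,f)$, put
\[
Y(D,f)=\{e\in D\cup P:x_e\leq T_{g(e)}+f_{g(e)}\}.
\]
An alternative $j\in A$ is considered exactly when its cheapest offer passes the
screen, that is, when it has an offer in $Y(D,f)\cup E_0$. Its utility is the
highest value among those offers, and a new offer attains this value exactly
when $j\in N(D)$. Hence $\phi(Y(D,f))=1$ if and only if some utility maximizer
lies in $N(D)$. It follows that
\begin{equation}\label{e:market}
\mathbf 1\{\text{the choice in market }(D,f)\text{ lies in }N(D)\}=\phi(Y(D,f)),
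\end{equation}
unless an alternative in $N(D)$ ties for best with one outside it.

Such a tie requires $U_j(y+a-p'_j)=U_k(y-p_k)$ or $U_j(y+a-p'_j)=U_k(y-L)$ for
some $j,k$. For a given consumer and given $(j,k,L)$, each equation has at most
one solution $a$. It therefore has positive probability for only countably
many $a$. Since $L$ is an integer, \eqref{e:market} holds almost surely in all
markets for every $a$ outside a countable set. It also does so under the
condition in (i). Fix such an $a$.

Let $\bar f$ be the largest fee in the lists. Suppose that all of the consumer's
finite caps are below $L-\bar f$. Then the placeholders that pass her screen are
the same in every market, namely the set $P'$ of those in categories with
$T_g=\infty$. Use \eqref{e:market}, and apply Lemma \ref{l:list} to the function
$Y\mapsto\phi(Y\cup P')$ one category at a time. Her contribution to the signed
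sum in \eqref{e:main} is then $\phi(Y^*\cup P')$. Each placeholder in $P'$ is
worth less than the old offer of the same alternative, which lies in $Y^*$.
So her contribution is $\phi(Y^*)$, which is $\mathbf 1\{C\leq a\}$ by
\eqref{e:target}.

Any consumer's contribution is at most $\prod_g|\mathcal L_g|$ in absolute value.
The sum in \eqref{e:main} therefore differs from $F_C(a)$ by at most
\[
\Big(1+\prod_{g\geq1}|\mathcal L_g|\Big)\Pr\{L-\bar f\leq T_g<\infty\text{ for some }g\}.
\]
This tends to zero, and it vanishes for large $L$ in case (ii).

For (iii), every set in the lists is nonempty, so no alternative in a singleton
category is ever given the cost $L+a^+$. If $G=0$, the only market has prices
$r(a)$ and $N(\varnothing)=\{j:\Delta_j\leq a\}$. \hfill$\square$

\begin{example}[Binary choice]
Let $K_0=\{0\}$, $p_0=p_0'=0$ and $K_1=\{1\}$, and let $p_1$ rise by $\Delta>0$.
Suppose there are no ties. For $a>0$, cancelling equal terms in \eqref{e:main}
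leaves
\[
\Pr(C>a)=q_1(p_1,y+a,a)-\mathbf 1\{a\geq\Delta\}\,q_1(p_1+\Delta,y+a,a-\Delta).
\]
The first term counts consumers who consider the good at its old price and would
not give up that purchase for $a$. The second removes those who still consider
it at the new price, once $a$ covers the increase.
\end{example}

\subsection{Identifying the demand used in the formula}

Like BM's theorem, Theorem \ref{t:main} takes structural demand as given. It
applies when prices, income and fees are independent of $(\eta,A,T)$, possibly
after conditioning, and their support covers the markets used. For a given $a$,
these markets involve finitely many fee vectors, all nonnegative. If $p_0=p'_0=0$
for an unscreened outside option, its price is zero in all of them.

Other support requirements can be demanding. In a category with several
alternatives, the formula uses posted prices above the finite caps. When fees
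are large, it can also use negative posted prices.

\section{Empirical content and observational equivalence}

We first determine when the correction to the stable formula is unnecessary.

\begin{corollary}[Exact scope of the stable formula]\label{c:scope}
Suppose Assumptions \ref{a:pref}--\ref{a:screen} hold, with no ties at any
configuration. Then $F_C=B$ for all $(p,p',y)$ if and only if
\begin{equation}\label{e:neutral}
q\big((x_j-f_{g(j)})_{j\in\mathcal J},z,f\big)=q(x,z,0)
\qquad\text{for all }x,z\text{ and }f\geq0.
\end{equation}
\end{corollary}

\noindent\textbf{Proof.} Under \eqref{e:neutral}, $Q_L(D,f)=Q_L(D,0)$. Lemma
\ref{l:list} with $T=\infty$ then reduces the sum in \eqref{e:main} to
$Q_L(E_1\cup\cdots\cup E_G,0)=B(a)$.

Suppose instead that \eqref{e:neutral} fails at $(x,z,f)$. Utilities are the same
on its two sides, and consideration sets are weakly larger on the left. So, with
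positive probability, some screened $j\in A$ has $x_j-f_{g(j)}\leq T_{g(j)}$ and
$U_j(z-x_j)>V(x,z)$. Take $a=\max_gf_g$, $y=z-a$ and $p'=x$. Let $p_k=x_k-a$ for
screened $k$, and $p_k=x_k$ otherwise. These consumers have $j\in S(p)$ and
$V(p,y)>V(p',y+a)$, so $F_C(a)<1$. But every $\Delta_k\leq a$, so $B(a)=1$.
\hfill$\square$

\subsection{The variation that identification requires}

Let $0\in K_0$ be an outside option whose price is always zero. Suppose demand
is known at all incomes, all prices of the other alternatives, and all fees in a
closed set $\mathcal F\subseteq\mathbb R^G$. Call $\mathcal F$ \emph{identifying}
if any two populations that satisfy Assumptions \ref{a:pref}--\ref{a:screen} and
generate the same such demand have the same $F_C$ for every $(p,p',y)$.

\begin{theorem}[Necessary and sufficient variation]\label{t:nec}
Let $G\geq1$. The set $\mathcal F$ is identifying if and only if it contains
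$[0,\infty)^G$. Necessity holds even for quasilinear utilities, no ties, and
price increases.
\end{theorem}

\noindent\textbf{Proof.} Sufficiency follows from Theorem \ref{t:main}. For
necessity, suppose $\mathcal F$ does not contain the orthant. Since it is closed,
there are $f^*$ and $\varepsilon>0$ such that $f^*_g>3\varepsilon$ for every $g$
and $\|f-f^*\|_\infty>3\varepsilon$ for every $f\in\mathcal F$. Choose
$t>a>\varepsilon+\max_gf^*_g$. Relabel alternatives so that $g\in K_g$, and let
everyone have $A=\{0,\ldots,G\}$.

A consumer has bits $\alpha_1,\ldots,\alpha_G,\beta_0,\ldots,\beta_G\in\{0,1\}$
and independent uniform draws $\omega_0,\ldots,\omega_G$ from $(0,1)$, which are
independent of the bits. For $g\geq1$, set $T_g=t-\varepsilon+\varepsilon\alpha_g$
and
\[
U_0(m)=m+\varepsilon(\beta_0+\omega_0),\qquad
U_g(m)=m+t+f^*_g+\varepsilon(\beta_g+\omega_g-1).
\]
There are no ties. In one population the bit vector is uniform over the $4^G$
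vectors with even sum. In the other it is uniform over those with odd sum. The
difference between the two probabilities of an event is $4^{-G}$ times the
expected alternating sum of its indicator over all bit vectors. An alternating
sum vanishes if the indicator does not depend on one of the bits.

\emph{Demand is the same.} Fix $p,y$, $f\in\mathcal F$ and $\omega$. If some
$p_g\notin(t-\varepsilon,t]$, choice does not depend on $\alpha_g$. Otherwise, $g$
is considered exactly when $\alpha_g=1$. Net of $y$, its utility lies in
$f^*_g-f_g+[-\varepsilon,2\varepsilon]$, and that of the outside option lies in
$[0,2\varepsilon]$. Pick $g$ with $|f_g-f^*_g|>3\varepsilon$.

If $f_g>f^*_g$, then $g$ is never chosen, so choice does not depend on $\beta_g$.
If $f_g<f^*_g$, split the sum according to $\alpha_g$. When $\alpha_g=0$, choice
does not depend on $\beta_g$. When $\alpha_g=1$, alternative $g$ beats the outside
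option, so choice does not depend on $\beta_0$. In all cases the alternating sum
is zero.

\emph{Welfare differs.} Raise each $p_g$ from $t+f^*_g-a<t-\varepsilon$ to $t$.
Initially every $g$ is considered, with net utility
$a+\varepsilon(\beta_g+\omega_g-1)\leq a+\varepsilon$. After the change and a
transfer $a$, the outside option gives $a+\varepsilon(\beta_0+\omega_0)$, and any
$g$ with $\alpha_g=1$ gives more than $a+2\varepsilon$. Hence
\[
\mathbf 1\{C>a\}=(1-\beta_0)\prod_{g\geq1}(1-\alpha_g)\,
\Big[1-\prod_{g\geq1}\big(1-\beta_g\mathbf 1\{\omega_g>\omega_0\}\big)\Big].
\]
Its alternating sum is $-\prod_{g\geq1}\mathbf 1\{\omega_g>\omega_0\}$, which has
mean $-1/(G+1)$. The two values of $F_C(a)$ thus differ by $4^{-G}/(G+1)$.
\hfill$\square$

\begin{corollary}[Identification without fees]\label{c:nofee}
Ordinary demand $q(p,y,0)$, known for all $p\in\mathbb R^J$ and $y$, identifies
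$F_C$ for all price changes if and only if $G\leq1$. If it is known only at
$p_0=0$, it does so for all price changes with $p_0=p_0'=0$ if and only if $G=0$.
\end{corollary}

\noindent\textbf{Proof.} Let $\mathbf 1_{K_0}$ be the indicator vector of $K_0$.
Then
\[
q\big(p,y,(c,\ldots,c)\big)=q(p-c\mathbf 1_{K_0},y-c,0),
\]
since the two sides have the same consideration sets and residual incomes. For
$G=1$, ordinary demand therefore supplies every term of \eqref{e:main}. For
$G\geq2$, it is equivalent to demand at $p_0=0$ with fees on the diagonal, which
is not identifying. The second claim is the case $\mathcal F=\{0\}$. The case
$G=0$ is Theorem \ref{t:main}(iii). \hfill$\square$

Under stable consideration, adding a constant to income and to every price leaves
demand unchanged. With one price filter, this otherwise redundant direction
carries exactly the missing information.

\subsection{A boundary to identification: arbitrary contraction}

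BM's Assumption 4 requires only that $S(p)$ shrink weakly as prices rise. One
would like Theorem \ref{t:main} to hold in that generality. No identification
result does, whatever fees are available.

\begin{example}
Let $J=3$, $p_0=0$, $U_0(m)=m$, and $U_j(m)=m+p_j+v_j$ for $j=1,2$, where $p$ is
the baseline price vector. Let $v_1$ and $v_2$ be independent and uniform on
$(1,2)$ and $(3,4)$. Consideration is independent of tastes and changes only when
the price of alternative 2 exceeds a trigger $\bar p>p_2$.

In one population, half of the consumers then move from $\{0,1,2\}$ to $\{0\}$,
and half keep $\{0,1\}$. In another, half move from $\{0,1,2\}$ to $\{0,1\}$, and
half move from $\{0,1\}$ to $\{0\}$. Both satisfy monotone contraction. At every
price vector they have the same joint distribution of tastes and consideration
sets, so their demands agree at all prices, incomes and product-specific fees.
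Yet raising $p_2$ above $\bar p$ gives $F_C(0)=1/2$ in the first population and
$F_C(0)=0$ in the second.
\end{example}

\section{Extension and illustration}

\subsection{Sharp welfare bounds without fees}

Now suppose there are no fees and the outside option $0\in K_0$ has price zero.
Only the price of a screened alternative 1 changes, rising by $\Delta>0$. The
analyst knows its non-purchase probability
\[
H(u,s)=1-q_1\big((p_1+u,p_{-1}),y+s,0\big)
\quad\text{on}\quad R=[0,\Delta]\times[\underline s,\bar s],
\]
where $\underline s\leq0$ and $\bar s\geq\Delta$. She also has a bound
$\bar\ell\in(0,1]$ on attrition, $\Pr\{S(p)\neq S(p')\}$. Setting $\bar\ell=1$
imposes no restriction. Here $B(a)=H(a,a)$ for $0<a<\Delta$, and $B(a)=1$ for
$a\geq\Delta$.

\begin{assumption}[Regular demand]\label{a:reg}
On $R$, the function $H$ is positive and continuously differentiable, and
$\mu:=\min\{H_u,\,H_u+H_s\}>0$.
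\end{assumption}

These are strict versions of the shape restrictions in Bhattacharya (2021). Write
$(u,s)\preceq(u',s')$ when $u'-u\geq s'-s\geq0$. Monotonicity of functions on $R$
refers to this order, in which $H$ is strictly increasing.

Fix $a>0$, and put $b=\min\{a,\Delta\}$ and $\Theta=\{(u,s)\in R:u\leq s\leq a\}$.
A \emph{chain} is a finite sequence of points in $R$. It may start at $(0,0)$ at
no cost, or at any point $w$ at cost $H(w)$. A step from $w$ to $w'$ must be of
one of three kinds:
\begin{enumerate}
\item[(a)] $w\preceq w'$, at cost $H(w')-H(w)$;
\item[(b)] $w'\preceq w$, at no cost;
\item[(c)] $w'\in\Theta$ has the same first coordinate as $w$, at no cost.
\end{enumerate}
Let $\Phi(w)$ be the infimum of the costs of chains ending at $w$, and let
$\kappa(a)=\Phi(b,b)$.

\begin{theorem}[Sharp bounds]\label{t:sharp}
Under Assumptions \ref{a:pref}--\ref{a:reg}, for every $a>0$,
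\begin{equation}\label{e:sharp}
B(a)-\min\{\bar\ell,\kappa(a)\}\leq F_C(a)\leq B(a).
\end{equation}
Conversely, let $H$ take values in $(0,1]$ and satisfy Assumption \ref{a:reg}, and
let $0\leq n<\min\{\bar\ell,\kappa(a)\}$. Then some population satisfying
Assumptions \ref{a:pref}--\ref{a:screen}, with no ties, generates $H$, has
attrition $n$, and has $F_C(a)=B(a)-n$. Moreover,
\begin{equation}\label{e:sandwich}
0<\int_0^b\min_{\underline s\leq s\leq\bar s}\mu(u,s)\,du\;\leq\;\kappa(a)\;\leq\;
\int_0^b\min_{s:(u,s)\in\Theta}\mu(u,s)\,du .
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} Call a function $M$ on $R$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $0\leq M\leq H$ and $M(0,0)=0$;
\item[(A2)] $M$ and $H-M$ are nondecreasing;
\item[(A3)] $M(u,s)\leq M(u,s')$ whenever $(u,s)\in\Theta$ and $(u,s')\in R$.
\end{enumerate}
By the usual shortest-path argument, $\Phi$ is the largest admissible function.
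Indeed, one-point chains give (A1) for $\Phi$, and appending a step to a chain
gives (A2) and (A3). Conversely, induction along a chain shows that its cost is at
least the value of any admissible $M$ at its endpoint.

For a given consumer, let $I$ be the set of $u\in[0,\Delta]$ at which she
considers alternative 1. It is an initial segment. Put $Z(m)=U_1(y-p_1+m)$ and
$W(s)=\max_{j\in S(p)\setminus\{1\}}U_j(y+s-p_j)$. By \eqref{e:event}, $C>a$
exactly when $0\in I$, $Z(0)>W(a)$, and either $a<\Delta$ or $\Delta\notin I$.
Define
\[
\Lambda=\{0\in I,\ b\notin I,\ Z(0)>W(a)\}.
\]
If $a\geq\Delta$, then $\{C>a\}=\Lambda$. If $a<\Delta$, then $\{C>a\}$ is the
disjoint union of $\Lambda$ and $\{a\in I,\ Z(0)>W(a)\}$. The probability of the
latter event lies between $1-H(a+v,a)$ and $1-H(a,a)$ for every small $v>0$, so it
equals $1-H(a,a)$. In both cases,
\begin{equation}\label{e:gap}
F_C(a)=B(a)-\Pr(\Lambda).
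\end{equation}
Consumers in $\Lambda$ lose an alternative, so $\Pr(\Lambda)\leq\bar\ell$.

Let $M(w)$ be the probability of belonging to $\Lambda$ and not buying
alternative 1 at $w$. A consumer who does not buy at $w$ does not buy at any
$w'\succeq w$. Applying this inside and outside $\Lambda$ gives (A2). On $\Theta$,
members of $\Lambda$ have $Z(s-u)\geq Z(0)>W(a)\geq W(s)$, so
\[
M(u,s)=\Pr(\Lambda\cap\{u\notin I\})\qquad\text{for }(u,s)\in\Theta .
\]
This gives (A1), (A3) and $M(b,b)=\Pr(\Lambda)$. Hence $\Pr(\Lambda)\leq\kappa(a)$,
which proves \eqref{e:sharp}. The converse is proved in Appendix \ref{app}.

The function $(u,s)\mapsto\int_0^u\min_{s'}\mu(v,s')\,dv$ is admissible, which
gives the lower bound in \eqref{e:sandwich}. For the upper bound, partition
$[0,b]$ into cells $[u,u+v]$ and build a chain from $(0,0)$. For each cell, use a
step (c) to reach a point $(u,s)\in\Theta$ that minimizes $\mu(u,\cdot)$ there. If
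$s>\bar s-v$, use $\bar s-v\geq u$ in place of $s$. Then take the cheaper of the
steps (a) to $(u+v,s)$ and $(u+v,s+v)$. It costs at most
$v\min_{s:(u,s)\in\Theta}\mu(u,s)+o(v)$, uniformly over cells. Finish with a step
(c) to $(b,b)$, and let the mesh tend to zero. \hfill$\square$

\begin{remark}
For $J=2$, $H$ is the whole demand system on $R$. Monotone contraction in BM's
sense then says exactly that $I$ is an initial segment, which is all that the
proof of \eqref{e:sharp} uses. The theorem therefore gives the identified set for
$F_C(a)$ in their binary model, apart from attainment of its lower endpoint.
Since $\kappa(a)>0$, regular demand never point identifies $F_C(a)$ when attrition
is possible.
\end{remark}

\begin{example}[BM's lower bound is not sharp]
Let $H(u,s)=H_0+\alpha u+\gamma s$ take values in $(0,1)$ on $R$, with $\alpha>0$
and $\alpha+\gamma>0$. By \eqref{e:sandwich},
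$\kappa(a)=b\min\{\alpha,\alpha+\gamma\}$. With $\bar\ell=1$, BM's lower bound is
$H_0$ at every $a$. The sharp bound is $H_0+a\max\{\gamma,0\}$ for $a<\Delta$, and
$1-\Delta\min\{\alpha,\alpha+\gamma\}>H_0$ for $a\geq\Delta$.
\end{example}

\subsection{Simultaneous price increases}

Let $p\leq p'$. For each screened $j$ with $\Delta_j>0$, compute $\kappa_j(a)$ as
above for the rise from $p_j$ to $p'_j$, holding all other prices at their
\emph{final} levels. Suppose each of these demands satisfies Assumption
\ref{a:reg}.

\begin{corollary}[A lower bound from demand alone]
Under Assumptions \ref{a:pref}--\ref{a:screen}, for $a>0$,
\[
F_C(a)\geq B(a)-\min\Big\{\bar\ell,\ \sum_j\kappa_j(a)\Big\}.
\]
\end{corollary}

\noindent\textbf{Proof.} Take a consumer who is counted in $B(a)$ but has $C>a$.
Her choice at $(r(a),y+a)$ is sold at its final price, so it yields at most
$V(p',y+a)$. Since $C>a$, some $j\in S(p)$ has $U_j(y-p_j)>V(p',y+a)$. At
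$(r(a),y+a)$ this $j$ would yield at least $U_j(y-p_j)$, so she does not consider
it at the price $p_j+\min\{a,\Delta_j\}$. She therefore has $S(p)\neq S(p')$ and
belongs to the event $\Lambda$ of the single-price problem for $j$. That event has
probability at most $\kappa_j(a)$. The union bound finishes the proof.
\hfill$\square$

We do not claim that this bound is sharp. Sharp bounds for several price changes,
using the whole demand system but no fees, remain open.

\subsection{A worked illustration}

Consider an outside option and two vehicles screened by one cap $T$. In thousands
of dollars, posted prices move from $(10,20)$ to $(30,20)$. Suppose there are no
ties, and take $a=5$. The old and new offers $(t_e,x_e)$ are $(10,15)$ and
$(30,30)$ for vehicle 1, and $(20,25)$ and $(20,20)$ for vehicle 2. All blocks
cancel except those with $(t^i,x^k)=(10,15)$ and $(20,20)$. Omitting the outside
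price, Theorem \ref{t:main} gives
\[
F_C(5)=B(5)-\lim_{L\to\infty}\Big[q_0\big((15,L+5),y+5,0\big)-q_0\big((10,L),y+5,5\big)\Big],
\]
where $B(5)=1-q_1((15,20),y+5,0)$.

The two markets in brackets have identical residual incomes. The second moves
\$5,000 of each vehicle's cost from the posted price to the checkout. The limit is
\[
\Pr\{1\in A,\ 10\leq T<15,\ U_1(y-10)>U_0(y+5)\}.
\]
These consumers lose more than \$5,000, yet the stable formula counts them as
compensated, because vehicle 1 fails their filter at the constructed price of
\$15,000. Their share is recovered without observing anyone's cap.

\appendix

\section{Sharpness of the bounds}\label{app}

We prove the converse part of Theorem \ref{t:sharp}. As in Bhattacharya (2021),
consumers are built from level curves of choice probabilities. The added
difficulty is to give some of them a cap and a large loss while preserving $H$.

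\begin{lemma}[Consumers from level curves]\label{l:level}
Let $P$ be Lipschitz and strictly increasing on $R$. For each real $\theta$ there
is a continuous function $\psi_\theta$ on $\mathbb R$, constant on
$(-\infty,\underline s]$ and on $[\bar s,\infty)$, such that $s-\psi_\theta(s)$ is
strictly increasing and
\[
\operatorname{sign}(u-\psi_\theta(s))=\operatorname{sign}(P(u,s)-\theta)
\quad\text{on }R.
\]
Also, $\psi_\theta(s)$ is continuous and strictly increasing in $\theta$.
\end{lemma}

\noindent\textbf{Proof.} Let $\pi$ and $\pi'$ be the projections onto $[0,\Delta]$
and $[\underline s,\bar s]$, and let $k$ exceed the Lipschitz constant of $P$.
Extend $P$ to $\mathbb R^2$ by
$\widetilde P(u,s)=P(\pi(u),\pi'(s))+k(u-\pi(u))$. This function is continuous,
strictly increasing in the directions $(1,0)$ and $(1,1)$, and onto $\mathbb R$ as
a function of $u$. Define $\psi_\theta(s)$ by
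$\widetilde P(\psi_\theta(s),s)=\theta$. For $v>0$ we have
$\widetilde P(\psi_\theta(s)+v,s+v)>\theta$, so
$\psi_\theta(s+v)<\psi_\theta(s)+v$. The other claims follow directly from the
definition. \hfill$\square$

\medskip

The \emph{consumer $(P,\theta)$} has $A=\{0,1\}$, infinite caps, and utilities
\[
U_1(y-p_1+m)=m,\qquad U_0(y+s)=s-\psi_\theta(s).
\]
She satisfies Assumption \ref{a:pref}, and she declines alternative 1 at $w\in R$
when $\theta<P(w)$ and buys it when $\theta>P(w)$. For $n=0$, take the consumers
$(H,\theta)$ with $\theta$ uniform on $(0,1)$. From now on, let $n>0$.

\medskip
\noindent\emph{Step 1: a strictly increasing admissible function.} Every admissible
function is Lipschitz. For comparable points, this follows from (A2). Two points
$(u,s)$ and $(u,s+v)$ with $0<v\leq\Delta/2$ have either the common upper bound
$(u+v,s+v)$ or the common lower bound $(u-v,s)$ in $R$, so (A2) applies again.

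Let $c=\min_R\mu$. The function $cu$ is admissible and strictly increasing. Since
$\Phi(b,b)>n$, we can choose $\delta\in(0,1/2)$ such that
\[
M=(1-2\delta)\Phi+\delta cu
\]
has $M(b,b)>n$. Then $M$ is admissible and strictly increasing. Also,
\[
(1-\delta)H-M=(1-2\delta)(H-\Phi)+\delta(H-cu)
\]
is nonnegative and nondecreasing. The function $\nu(u)=M(u,u)$ increases
continuously and strictly on $[0,b]$, from zero to above $n$. Put
$s^*=\nu^{-1}(n)<b$.

\medskip
\noindent\emph{Step 2: stretching the income axis.} For $\lambda\in(0,1)$, let
$h(s)=s+\lambda(s^*-s)$ and $\widehat M(u,s)=M(u,h(s))$. The map
$(u,s)\mapsto(u,h(s))$ is one-to-one, sends $R$ into itself, and preserves
$\preceq$. So $\widehat M$ is strictly increasing. Write
\[
(H-\widehat M)(u,s)=\big[(1-\delta)H-M\big](u,h(s))
+\big[H(u,s)-(1-\delta)H(u,h(s))\big].
\]
The first term is nonnegative and nondecreasing. The second converges to
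$\delta H$ in $C^1(R)$ as $\lambda\to0$. By Assumption \ref{a:reg}, we can fix
$\lambda$ so that $H-\widehat M$ is positive and strictly increasing. Then
\[
P=H-\min\{\widehat M,n\}=\max\{H-\widehat M,\,H-n\}
\]
is Lipschitz, positive and strictly increasing. By (A2) and (A3),
$\widehat M(\Delta,s)\geq M(b,b)>n$ for all $s$. Hence
$P(u,s)\leq P(\Delta,s)\leq1-n$.

\medskip
\noindent\emph{Step 3: the population.} Take a mass $1-n$ of consumers $(P,\theta)$
with $\theta$ uniform on $(0,1-n)$, and a mass $n$ of consumers
$(\widehat M,\theta)$ with $\theta$ uniform on $(0,n)$. Their total non-purchase
probability is $P+\min\{\widehat M,n\}=H$.

We now alter the second group. For a consumer $(\widehat M,\theta)$, let
$\tau=\nu^{-1}(\theta)\in(0,s^*)$. By (A3), $M(\tau,s)\geq\theta$ for all $s$, with
equality when $(\tau,s)\in\Theta$. Therefore $\psi_\theta\leq\tau$ everywhere, and
$\psi_\theta=\tau$ on $[s_1,s_2]$, where
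\[
s_1=\max\{0,h^{-1}(\tau)\}<\tau,\qquad s_2=h^{-1}(a)>a.
\]
If $s_2>\bar s$, this uses the constancy of $\psi_\theta$ above $\bar s$.

Give this consumer the cap $p_1+\tau$. On $[s_1,s_2]$, replace
$U_0(y+s)=s-\tau$ by the piecewise linear function that has the same endpoint
values and a single kink at $s=a$, where it equals $(s_1-\tau)/2<0$. The new $U_0$
is continuous and strictly increasing, and it lies weakly below the old one.

Her choices are unchanged whenever $u\neq\tau$. If $u>\tau$, she did not buy before
and now does not consider alternative 1. If $u<\tau$ and $s\in[s_1,s_2]$, she
strictly prefers to buy both before and after the alteration. If $u<\tau$ and $s$
lies outside that interval, nothing has changed. Since $\tau$ and $\theta$ are
continuously distributed, the population still generates $H$ and has no ties.

Every altered consumer has $0<\tau<b$ and $U_1(y-p_1)=0>U_0(y+a)$, so she belongs
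to $\Lambda$. Nobody else loses an alternative. Attrition and $\Pr(\Lambda)$ both
equal $n$, and \eqref{e:gap} gives $F_C(a)=B(a)-n$. All utilities map onto
$\mathbb R$, so compensation is finite, as BM require. \hfill$\square$

\section*{References}

\begin{description}\small
\item Abaluck, J. and A. Adams-Prassl (2021). What do consumers consider before
they choose? Identification from asymmetric demand responses. \emph{Quarterly
Journal of Economics} 136, 1611--1663.
\item Agarwal, N. and P. Somaini (2025). Demand analysis under latent choice
constraints. NBER Working Paper 29993, revised.
\item Allen, R. (2024). Exogenous consideration and extended random utility.
arXiv:2405.13945.
\item Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice.
\emph{Econometrica} 83, 617--649.
\item Bhattacharya, D. (2018). Empirical welfare analysis for discrete choice: some
general results. \emph{Quantitative Economics} 9, 571--615.
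\item Bhattacharya, D. (2021). The empirical content of binary choice models.
\emph{Econometrica} 89, 457--474.
\item Bhattacharya, D. and R. J. Martin (2026). Unobserved consideration and
consumer welfare. arXiv:2611.07774.
\item Cap\'eau, B., L. De Sadeleer and S. Maes (2023). Identifying the distribution
of welfare from discrete choice. arXiv:2303.02645.
\item Chetty, R., A. Looney and K. Kroft (2009). Salience and taxation: theory and
evidence. \emph{American Economic Review} 99, 1145--1177.
\item Dagsvik, J. K. and A. Karlstr\"om (2005). Compensating variation and Hicksian
choice probabilities in random utility models that are nonlinear in income.
\emph{Review of Economic Studies} 72, 57--76.
\item Jagabathula, S. and P. Rusmevichientong (2017). A nonparametric joint
assortment and price choice model. \emph{Management Science} 63, 3128--3145.
\item Patel, K. (2025). Price-based attention and welfare. arXiv:2511.03813.
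\end{description}

\end{document}
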